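# Computing the algebraic values of Gauss hypergeometric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exceptional set of an analytic function consists of the algebraic points at which it takes an algebraic value. We give an algorithm that, for any Gauss hypergeometric function with rational parameters, decides whether this set is finite and, if so, lists its points and their values. We also determine exactly when the set is infinite. This settles effectively, for all rational parameters, a problem going back to Siegel. The proof combines Wüstholz's theorem on linear relations between periods with isogeny estimates and an effective count of algebraic points on a pair of Schwarz maps.

## 1. Introduction

**(1.1)** Siegel introduced $E$-functions and $G$-functions in order to study the values of solutions of linear differential equations at algebraic points [Sie29]. A transcendental $E$-function is algebraic at only finitely many such points, and Adamczewski and Rivoal showed how to compute them [AR18]. No comparable theorem is known for $G$-functions, where even finiteness can fail.

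**(1.2)** The basic $G$-function is
$$F(z)=F(a,b;c;z)=\sum_{n\ge0}\frac{(a)_n(b)_n}{(c)_n\,n!}z^n,\qquad a,b,c\in\mathbb Q,\quad c\notin\mathbb Z_{\le0}.$$
We use its principal branch on $\Omega=\mathbb C\setminus[1,\infty)$. The *exceptional set* of a function $f$ on $\Omega$ is
$$E(f)=\{z\in\Omega\cap\overline{\mathbb Q}: f(z)\in\overline{\mathbb Q}\}.$$
The problem of determining $E(F)$ goes back to Siegel; see [Wol88] and [Ebi16, Remark 1.1]. We give an algorithm for it.

**(1.3)** Two identities illustrate the possibilities:
$$F\left(\tfrac1{12},\tfrac5{12};\tfrac12;\tfrac{1323}{1331}\right)=\tfrac34\sqrt[4]{11},\qquad F\left(1-3a,3a;a;\tfrac12\right)=2^{2-3a}\cos\pi a .$$
The first, due to Beukers and Wolfart [BW88], belongs to an infinite exceptional set. The second, a case of Bailey's summation, produces non-zero points in finite exceptional sets. The difficulty is to know when all such identities for a given function have been found.

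**(1.4) Definition.** The parameters are *irreducible* if none of $a,b,c-a,c-b$ is an integer. In that case, let $N$ be the least common denominator of $a,b,c$. For $j\in(\mathbb Z/N)^\times$, write $a_j,b_j,c_j$ for the fractional parts $\langle ja\rangle,\langle jb\rangle,\langle jc\rangle$. Put
$$J=\{j: a_j<c_j,\ b_j<c_j\},\qquad \Delta_j=(1-c_j,\ |c_j-a_j-b_j|,\ |a_j-b_j|).$$
The parameters are *arithmetic* if $J\neq\emptyset$ and $\Delta_j$ is the same for all $j\in J$. This is a numerical form of arithmeticity of the monodromy group (compare [Tak77]), but we use only the definition.

**(1.5) Main Theorem.** *Given $a,b,c$ and coprime polynomials $R_1,R_2\in\overline{\mathbb Q}[z]$, Algorithm (2.1) decides whether $f=R_1F+R_2F'$ has a finite exceptional set. If it does, the algorithm outputs $E(f)$ and the values of $f$ on $E(f)$.*

**(1.6) Theorem.** *Suppose $F$ is a transcendental function. Then $E(F)$ is infinite if and only if $0<a,b<c<1$ and the parameters are arithmetic.*

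**(1.7) Theorem.** *Suppose the parameters are irreducible and $F$ is transcendental. For every non-zero $z\in\Omega\cap\overline{\mathbb Q}$, the numbers $F(z),F'(z)$ are linearly independent over $\overline{\mathbb Q}$. If the parameters are not arithmetic, then so are $1,F(z),F'(z)$, except for a finite and computable set of $z$.*

**(1.8) Corollary.** *Among the transcendental functions $F(a+k,b+l;c+m;z)$ with $k,l,m\in\mathbb Z$, at most one has an infinite exceptional set.*

*Proof.* At most one of these triples lies in $(0,1)^3$. ∎

Thus arithmetic monodromy alone does not force infinitely many algebraic values. Every non-zero integer shift of $(\frac1{12},\frac5{12};\frac12)$ has a finite exceptional set.

**(1.9) Technical framework.** At an exceptional point $z$, an abelian variety $A_z$ attached to $F$ splits into two fixed CM factors. The splitting gives a line in a plane over a cyclotomic field, of height polynomial in the degree of $z$. Several Schwarz maps record the slope of this line. If two of them are algebraically independent, a determinant argument bounds the degree of $z$. Otherwise the exceptional set can be read off directly.

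### Connections to foundational work

**(1.10)** Wolfart [Wol88] used the analytic subgroup theorem [Wüs89] to relate exceptional points to complex multiplication, and obtained infinite exceptional sets for arithmetic groups in the range $0<a,b<c<1$. Our §§3–4 follow his approach, and the "if" part of (1.6) is essentially his. Finiteness for non-arithmetic groups was established by Cohen and Wüstholz [CW02] together with Edixhoven and Yafaev [EY03]. Explicit exceptional sets for particular arithmetic groups appear in [BW88, Arc03b, Bha26], and further algebraic values in [Ebi16, BRS22].

**(1.11)** We go beyond these results in two ways. First, we compute the finite sets, for which we know of no earlier algorithm. Second, we prove finiteness for all arithmetic parameters outside Wolfart's range. The theorem of [EY03] cannot give this: the family is then of Hodge type and has infinitely many fibres in the relevant isogeny class.

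**(1.12)** Our count follows the strategy of Pila and Zannier [PZ08], applied to isogeny classes by Orr [Orr15]. It uses the determinant method of Bombieri and Pila [BP89]. Keeping Galois conjugates away from singularities by a height bound is a device of Masser and Zannier [MZ10]. General effective counting theorems are due to Binyamini [Bin22], with applications to certain curves in Hilbert modular varieties in [BM21]. The count needed here is elementary, and we prove it in full.

**(1.13)** To test an individual point, we use the algorithm of Sertöz, Ouaknine and Worrell [SOW25]. Given finitely many integrals of rational differentials on curves over $\overline{\mathbb Q}$, along chains with algebraic boundary, it computes all $\overline{\mathbb Q}$-linear relations between them. Our task is to reduce the problem to finitely many such tests.

## 2. The algorithm

**(2.1) Algorithm.** The forms $\theta$ and $\eta_j$ and the integers $r_j$ below are defined in §3.

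**(2.2) Input.** The data $a,b,c,R_1,R_2$ of (1.5). Algebraic numbers are given by a minimal polynomial and an isolating disc.

**(2.3) Output.** Either the statement that $E(f)$ is infinite, or the list of pairs $(z,f(z))$ with $z\in E(f)$.

**(2.4)** If the parameters are reducible, apply (4.9) and stop.

**(2.5)** If no $r_j$ equals $1$, then $f$ is algebraic: report that $E(f)$ is infinite. Otherwise, if $c\in\mathbb Z$, report $E(f)=\{0\}$. In either case, stop.

**(2.6)** If the parameters are not arithmetic, choose $j,j'\in J$ with $\Delta_j\ne\Delta_{j'}$. Put $(\theta_1,\theta_2)=(\eta_j,\eta_{j'})$ and go to (2.8).

**(2.7)** Test whether $r_1=1$ and the classes of $\theta$ and $\eta_1$ are proportional over $\overline{\mathbb Q}(z)$, by reduction modulo exact forms. If so, report that $E(f)$ is infinite when $1\in J$ and that $E(f)=\{0\}$ otherwise, and stop. If not, put $(\theta_1,\theta_2)=(\theta,\eta_j)$ for any $j\in J$.

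**(2.8)** Compute the degree and height bounds of Theorem (5.2). List the non-zero algebraic points of $\Omega$ within these bounds.

**(2.9)** At each listed point, (3.5) expresses $f(z)$ as a quotient of two integrals. Use (1.13) to decide whether the quotient is algebraic, and to compute it when it is. Output these pairs together with $(0,f(0))$.

**(2.10) Remark.** The bounds in (2.8) inherit the very large constants of the isogeny theorem, so the algorithm is not a practical one. Correctness is proved in (6.5).

## 3. Hypergeometric abelian varieties

**(3.1)** This section fixes notation and recalls the classical geometry behind Euler's integral; see [Wol88, Arc03a]. The parameters are irreducible throughout. Put $S=\mathbb C\setminus\{0,1\}$, $\zeta=e^{2\pi i/N}$ and $K=\mathbb Q(\zeta)$. Let $\sigma_j$ be the automorphism $\zeta\mapsto\zeta^j$ of $K$.

### Curves and differentials

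**(3.2)** For $z\in S$, consider the smooth proper, possibly disconnected, curves with equations
$$y^N=x^{Nb}(1-x)^{N(c-b)}(1-zx)^{-Na},\qquad y^N=x^{Nb}(1-x)^{N(c-b)},\qquad y^N=x^{-Na}(1-x)^{N(a-c)}.$$
Let $\zeta$ act by $y\mapsto\zeta y$. Divide each Jacobian by the image of $\Phi_N(\zeta)$, where $\Phi_N$ is the cyclotomic polynomial. Call the quotients $A_z$, $B$ and $B'$. The last two are used only when $c\notin\mathbb Z$. All these constructions are defined over $K$.

The space $V=H_1(A_z,\mathbb Q)$ has dimension two over $K$. The homologies of $B$ and $B'$ have dimension one. A cohomology class $\nu$ has *character $j$* if $\zeta^*\nu=\zeta^j\nu$. Integration against such a class is $\sigma_j$-linear.

**(3.3) Hodge numbers.** Suppose the forms of character $j$ on one of these curves have local exponents $-\mu_i$ modulo $\mathbb Z$ at the branch points, with $0<\mu_i<1$. By the Chevalley–Weil formula, the holomorphic ones span a space of dimension $\sum\mu_i-1$. For $B$, $B'$ and $A_z$ respectively, this gives
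$$e_j=[\,b_j<c_j\,],\qquad e'_j=[\,a_j>c_j\,],\qquad r_j=e_j+e'_j,$$
where a bracket is $1$ if the inequality holds and $0$ otherwise.

Call $j$ *indefinite* if $r_j=1$, and *definite* otherwise. When $c\notin\mathbb Z$, the indefinite characters form $J\cup-J$. When $c\in\mathbb Z$, all characters are indefinite. For indefinite $j$, the holomorphic line of character $j$ is spanned by
$$\eta_j=x^{\langle jb\rangle-1}(1-x)^{\langle j(c-b)\rangle-1}(1-zx)^{-\langle ja\rangle}\,dx .$$

**(3.4)** On the first curve, put
$$\omega=\frac{y\,dx}{x(1-x)},\qquad \omega'=\frac{ax}{1-zx}\,\omega=\partial_z\omega,\qquad \theta=R_1\omega+R_2\omega'.$$
On the second curve, put $\omega_0=y\,dx/(x(1-x))$. These forms have character $1$. They have no residues, because the stabilizer of each pole acts on them non-trivially. They therefore define algebraic de Rham classes on $A_z$ and $B$.

**(3.5) Periods.** For $z\in\Omega\setminus\{0\}$, a Pochhammer contour around $[0,1]$ lifts to cycles $\gamma$ and $\gamma_0$ on the first two curves. For some $\kappa\in K^\times$, Euler's formula gives
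$$\int_{\gamma_0}\omega_0=\kappa\,\frac{\Gamma(b)\Gamma(c-b)}{\Gamma(c)}=:P\neq0,\qquad \int_\gamma\omega=P\,F(z),\qquad \int_\gamma\omega'=P\,F'(z).$$
In particular, $f(z)=\int_\gamma\theta\big/\int_{\gamma_0}\omega_0$.

### Monodromy and Schwarz maps

**(3.6)** All periods of $\omega$ solve the hypergeometric equation. This equation is irreducible, so the periods along a $K$-basis of $V$ form a basis of solutions. Their Wronskian does not vanish on $S$. Hence $\omega,\omega'$ form a basis of the classes of character $1$ at every $z\in S$, and $\theta$ is nowhere zero. The same discussion applies to $\eta_j$, which is Euler's integrand for parameters congruent to $(ja,jb,jc)$.

By the interlacing criterion [BH89, Theorem 4.8], the monodromy is finite, and equivalently $F$ is algebraic, exactly when every $j$ is definite. **From now on, irreducible parameters are assumed to have an indefinite character.**

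**(3.7) Lemma.** *The projective monodromy group is Zariski dense in $\mathrm{PGL}_2$.*

*Proof.* The group is irreducible. It is infinite, because the determinant of the monodromy has finite order. It therefore suffices to exclude the normalizer of a torus.

In that normalizer all elements are semisimple. The three local monodromies would then have finite order, since the exponents are rational. Their product is $1$, so exactly two lie outside the torus. The group would be generated by one of these and a torus element of finite order, and so would be finite. ∎

**(3.8)** Suppose $c\notin\mathbb Z$. The local monodromy at $0$ fixes $\gamma$ and has a second eigenvalue in $K\setminus\{1\}$. Let $\gamma'\in V$ be a corresponding eigenvector. The *Schwarz map* of a form $\nu\in\{\omega,\theta,\eta_j\}$ is
$$s_\nu=\int_{\gamma'}\nu\Big/\int_\gamma\nu .$$
We write $s_j=s_{\eta_j}$. If $\nu$ has character $j$, then $s_\nu$ transforms by the image $\rho_j$ of the projective monodromy under $\sigma_j$. By (3.7), it is non-constant.

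Near $0$, the map $s_\omega$ is $z^{1-c}$ times a holomorphic unit. For $j\in J$, the map $s_j$ is $z^{1-c_j}$ times a holomorphic unit. By Riemann's bilinear relations, $s_j$ takes values in a $\rho_j$-invariant disc. For definite $j$, the image of $\rho_j$ is relatively compact.

**(3.9) Lemma.** *Two of these Schwarz maps are either algebraically independent over $\mathbb C$ or Möbius transforms of one another.*

*Proof.* If they are dependent, the Zariski closure of their joint image is an irreducible curve in $\mathbb P^1\times\mathbb P^1$. This curve is stable under the Zariski closure $G\subset\mathrm{PGL}_2\times\mathrm{PGL}_2$ of the joint monodromy. Thus $G$ is a proper subgroup, and it surjects onto both factors by (3.7).

By Goursat's lemma, $G$ is the graph of an automorphism, that is, of conjugation by a Möbius map $M$. Its only invariant curve is the graph of $M$. ∎

## 4. Exceptional points and linear relations of periods

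**(4.1)** We now describe exceptional points geometrically. The transcendence input is the following form of Wüstholz's theorem.

**(4.2) Theorem** ([HW22, Theorem 9.7]). *Let $M$ be a $1$-motive over $\overline{\mathbb Q}$ and let $\nu\in H^1_{\mathrm{dR}}(M)$. Then the annihilator $\nu^\perp\subset H_1(M,\mathbb Q)$ is the homology of a submotive.*

The cited statement places each element of $\nu^\perp$ in a submotive on which $\nu$ vanishes. Summing over a basis gives the version above. In particular, $\nu^\perp$ is a Hodge substructure.

**(4.3) Lemma.** *Let $z\in\Omega$ and $0\le\mu\le1$, and let $w$ be a positive integrable function on $(0,1)$. Then $\int_0^1w(x)(1-zx)^{-\mu}dx\neq0$.*

*Proof.* The argument of $1-zx$ stays between $0$ and $\arg(1-z)\in(-\pi,\pi)$. The integrand therefore lies in an open half-plane bounded by a line through $0$. ∎

### Irreducible parameters

**(4.4) Lemma.** *For $z\in\Omega\setminus\{0\}$, the line $K\gamma$ is not a Hodge substructure of $V$.*

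*Proof.* Let $j$ be indefinite, so that $-j$ is too. By (4.3), neither $\eta_j$ nor $\eta_{-j}$ vanishes on $\gamma$. If $K\gamma$ were a Hodge substructure, the eigenlines of characters $j$ and $-j$ in its dual would both have type $(1,0)$. This is impossible, since they are complex conjugate. ∎

**(4.5) Proposition.** *Let $z\in\Omega$ be algebraic and non-zero, and let $(\beta_1,\beta_2)\in\overline{\mathbb Q}^2\setminus\{0\}$. Put $\nu=\beta_1\omega+\beta_2\omega'$ and $\beta=\beta_1F(z)+\beta_2F'(z)$. Then $\beta\ne0$. Moreover, $\beta$ is algebraic if and only if $c\notin\mathbb Z$ and there is a $K$-linear surjection $\pi\colon A_z\to B$ with $\nu\in\overline{\mathbb Q}\,\pi^*\omega_0$.*

*Proof.* If $\beta=0$, then $\nu^\perp$ is a proper $K$-subspace containing $\gamma$. It equals $K\gamma$, contradicting (4.2) and (4.4).

Suppose $\beta$ is algebraic and $c\in\mathbb Z$. The reflection formula shows that $P\beta=2\pi i\beta'$ with $\beta'\in\overline{\mathbb Q}^\times$. On $A_z\times\mathbb G_m$, the class $(\nu,-\beta'dt/t)$ annihilates the sum of $\gamma$ and the unit circle. Connected algebraic subgroups of $A_z\times\mathbb G_m$ are products. By (4.2), the class then annihilates the circle alone, which is absurd.

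Suppose $\beta$ is algebraic and $c\notin\mathbb Z$. Let
$$W=(\nu,-\beta\omega_0)^\perp\subset V\oplus K\gamma_0 .$$
This is a $K$-subspace and a Hodge substructure. It contains $(\gamma,\gamma_0)$ and meets $0\oplus K\gamma_0$ trivially. Its projection to $V$ is a $K$-stable Hodge substructure containing $\gamma$, so it is all of $V$ by (4.4). Thus $W$ is the graph of a $K$-linear morphism of Hodge structures $V\to K\gamma_0$, which pulls $\beta\omega_0$ back to $\nu$. An integer multiple of this morphism gives $\pi$.

The converse follows from $\pi_*\gamma\in K\gamma_0$ and (3.5). ∎

**(4.6) Lemma.** *Let $c\notin\mathbb Z$ and $z\in S$. There is a $K$-linear surjection $A_z\to B$ if and only if some $K$-line $\ell_z\subset V$ is annihilated by every $\eta_j$ with $j\in J$. In that case $\ell_z$ is the kernel on homology, $A_z$ is isogenous to $B\times B'$, and $z$ is algebraic.*

*Proof.* Let $\pi$ be such a surjection. For $j\in J$ we have $e_j=r_j=1$. So $\eta_j$ is pulled back from $B$, and its annihilator is $\ker\pi_*$.

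Conversely, suppose $\ell_z$ is given. Each eigenline of $\ell_z\otimes\mathbb C$ has pure Hodge type. For $j\in J$ this holds by assumption, for $j\in-J$ by conjugation, and for definite $j$ because the whole eigenspace is pure. Hence $\ell_z$ is a Hodge substructure.

The quotient $V/\ell_z$ has Hodge numbers $e_j$. Indeed, $\eta_j$ descends to it for $j\in J$, and $r_j=2e_j$ for definite $j$. Consequently $\ell_z$ has Hodge numbers $e'_j$. A weight one Hodge structure of rank one over $K$ is determined by these numbers. This gives the surjection and the isogeny.

Finally, the set of such $z$ is countable, since some branch of the non-constant map $s_j$ sends $z$ into $\mathbb P^1(K)$. It is also stable under $\mathrm{Aut}(\mathbb C/K)$. Its elements are therefore algebraic. ∎

**(4.7) Definition.** Let $\Sigma\subset S$ be the set described in (4.6). Let $\Sigma_\theta\subset\Sigma$ be the subset where $\theta$ annihilates $\ell_z$, that is, where $\theta$ is pulled back from $B$. By (4.5),
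$$E(f)=\{0\}\cup(\Sigma_\theta\cap\Omega).$$
Let $k$ be the field generated over $K$ by the coefficients of $R_1,R_2$. The descriptions by homomorphisms and pullbacks show that $\Sigma$ and $\Sigma_\theta$ are stable under $\mathrm{Gal}(\overline{\mathbb Q}/k)$.

### Reducible parameters

**(4.8) Lemma.** *It is decidable whether $G=F(1,b;c;z)$ is an algebraic function. If it is not, then $E(G)=\{0\}$.*

*Proof.* If $b\in\mathbb Z_{\le0}$, then $G$ is a polynomial. Otherwise, the identity $G=1+\frac bc\,zF(1,b+1;c+1;z)$ lets us assume $c>1$. Comparing coefficients gives
$$z(1-z)G'=(c-1)-(c-1-bz)G. \tag{$*$}$$
With $p=c-1$ and $q=b-c+1$, it follows that
$$G(z)=p\,z^{-p}(1-z)^{-q}\int_0^z\nu,\qquad \nu=t^{p-1}(1-t)^{q-1}dt .$$
Let $U$ be the normalization of $\mathbb P^1\setminus\{1,\infty\}$ in the cyclic extension generated by $t^p(1-t)^q$. The form $\nu$ is regular on $U$. The function $G$ is algebraic exactly when $\nu$ is exact, which Hermite reduction decides. Assume it is not exact. Then either $p\notin\mathbb Z$, or both $p$ and $q$ are integers.

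The cover has at most three branch points. The part of $H_1(U,\mathbb Q)$ belonging to the faithful characters therefore has dimension one over the corresponding cyclotomic field. (For the trivial cover, $U=\mathbb G_m$.) The form $\nu$ is injective on this part and zero on the other isotypic parts. Hence every eigenform with faithful character vanishes on $\nu^\perp$.

Choose $(p',q')\equiv\pm(p,q)$ modulo $\mathbb Z^2$ with $p'>0$, $q'\ge0$ and $p'+q'\le1$. Then $\nu'=t^{p'-1}(1-t)^{q'-1}dt$ is such an eigenform. It is regular on $U$ and has at most simple poles at the punctures.

Suppose $z\neq0$ and $G(z)$ are algebraic. Lift $[0,z]$ to a path $\mathfrak p$ on $U$, and let $M$ be the $1$-motive with homology $H_1(U,\partial\mathfrak p)$. Adjusting $\nu$ by an algebraic constant at an endpoint gives a de Rham class on $M$ that annihilates $\mathfrak p$. By (4.2), its annihilator is the homology of a submotive $M'$, and $W_{-1}H_1(M')=\nu^\perp$.

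The restriction of $\nu'$ to $M'$ lies in the Hodge piece $F^1$. It also factors through the weight zero quotient, which has type $(0,0)$. It therefore vanishes, so $\int_0^z\nu'=0$. After substituting $t=zx$, this contradicts (4.3). ∎

**(4.9) Proposition.** *The Main Theorem holds for reducible parameters, and $E(f)$ is finite unless $f$ is algebraic.*

*Proof.* We may exchange $a$ and $b$ and apply Euler's transformation
$$F(a,b;c;z)=(1-z)^{c-a-b}F(c-a,c-b;c;z).$$
This writes $F=(1-z)^eF(m,b;c;z)$ with $e\in\mathbb Q$, $m\in\mathbb Z$ and a possibly different $b$. If $m\le0$, then $f$ is algebraic. Otherwise, use $(*)$ and
$$F(m+1,b;c;z)=\left(1+\frac zm\frac d{dz}\right)F(m,b;c;z)$$
to compute $R,Q\in\overline{\mathbb Q}[z,z^{-1},(1-z)^{-1}]$ with $f=(1-z)^e(RG+Q)$.

If $R=0$ or $G$ is algebraic, then $f$ is algebraic. Otherwise, by (4.8), $E(f)$ consists of $0$ and the zeros of $R$ in $\Omega\setminus\{0\}$. The value at such a zero is $(1-z)^eQ(z)$. ∎

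## 5. Bounding exceptional points

**(5.1)** In this section and the next, the parameters are irreducible, $c\notin\mathbb Z$ and $J\neq\emptyset$. Put $g=[K:\mathbb Q]=\dim A_z$. We write $h$ for the absolute logarithmic Weil height and $h_F$ for the stable Faltings height. The letter $C$ denotes positive constants computable from the input, which may change between occurrences.

**(5.2) Theorem.** *Let $\theta_1,\theta_2\in\{\theta\}\cup\{\eta_j:j\in J\}$ have algebraically independent Schwarz maps. Let $Z=\Sigma_\theta$ if one of them is $\theta$, and $Z=\Sigma$ otherwise. Then one can compute bounds for the degree and height of the points of $Z$.*

Both forms annihilate $\ell_z$ for every $z\in Z$. The proof occupies the rest of this section.

### Heights and isogenies

**(5.3)** We use two explicit results.

1. *Isogeny estimate* ([GR14, Théorème 1.4], making [MW93] explicit). Let $A,A'$ be abelian varieties of dimension $g$ that are isogenous over a number field $L$. There is an isogeny $A\to A'$ of degree at most
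$$\left((14g)^{64g^2}[L:\mathbb Q]\max(h_F(A),\log[L:\mathbb Q],1)^2\right)^{1024g^3}.$$
2. *Height comparison* ([Paz12, Corollary 1.3], after Bost and David). For a principally polarized abelian variety, let $h_\Theta$ be the height of its theta null point of level $4$. Replace $h_\Theta$ and $h_F$ by their maxima with $1$. Then
$$|h_\Theta-\tfrac12h_F|\le C(g)\log(\min(h_\Theta,h_F)+2),$$
with $C(g)$ explicit.

**(5.4) Lemma.** *Let $z\in\Sigma$ have degree $d$ over $\mathbb Q$. There is an isogeny $B\times B'\to A_z$ of degree $n\le(2d)^C$, and $h(z)\le C\log 2d$.*

*Proof.* All homomorphisms between these varieties are defined over the field generated over $K(z)$ by their $3$-torsion [Sil92]. This field has degree at most $Cd$. An upper bound for $h_F(B\times B')$ is obtained from (5.3)(2), applied to a principally polarized isogenous variety. Now (5.3)(1) bounds $n$, and
$$h_F(A_z)\le h_F(B\times B')+\tfrac12\log n\le C\log2d .$$

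It remains to compare $h(z)$ with $h_F(A_z)$. Work over the algebraic closure of the rational function field in $z$, which is a computable field. Construct the generic fibre, using [Cho54] for the Jacobian. Divide by a maximal isotropic subgroup of the kernel of its polarization. Compute a theta null point of the quotient from torsion points and spaces of sections, as in [Paz12, §2.3]. These computations specialize outside a computable finite set of values of $z$.

The theta null point is non-constant, since the maps $s_j$ are. Choose a non-constant ratio $t$ of its coordinates and compute an irreducible relation between $z$ and $t$. This relation gives $h(z)\le C(h(t)+1)$. The isogeny to the principally polarized quotient has fixed degree, so (5.3)(2) gives $h(z)\le C\max(1,h_F(A_z))$. Enlarge $C$ to cover the omitted values of $z$. ∎

### The height of the line $\ell_z$

**(5.5) Lemma.** *Put $\delta(z)=\min(|z|,|z-1|)$ and $\varepsilon(z)=\min(\frac12,\delta(z),|z|^{-1})$. For $z_1\in S$, write $\varepsilon=\varepsilon(z_1)$. One can transport $\gamma,\gamma'$ from the base point $\frac12$ to the disc $|z-z_1|\le\delta(z_1)/2$ so that, throughout this disc:*

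1. *the period vectors $(\int_\gamma\theta_i,\int_{\gamma'}\theta_i)$ have maximum norm between $\varepsilon^C$ and $\varepsilon^{-C}$;*
2. *the Hodge norms on $V\otimes\mathbb R$ at $z$ and at $\frac12$ differ by a factor at most $\varepsilon^{-C}$.*

*Proof.* Join $\frac12$ to $z_1$ by a path of length at most $C\log(1/\varepsilon)$ for the metric $|dz|/\delta(z)$, and continue along radii of the disc.

In the coordinates $(y,zy')$, a hypergeometric equation is a system with matrix $M_0/z+M_1/(z-1)$. Grönwall's inequality bounds its period matrix and the inverse of that matrix by $\varepsilon^{-C}$. The initial matrices can be computed by numerical integration. By a Bézout identity, the norm of $(R_1(z),R_2(z))$ also lies between $\varepsilon^C$ and $\varepsilon^{-C}$. This proves (1).

The polarization decomposes $V\otimes\mathbb R$ into orthogonal hermitian planes indexed by the pairs $\pm j$. On a definite plane the Hodge norm is constant. On an indefinite plane it is determined by the point $s_j(z)$ of a disc, and the norms at points of hyperbolic distance $t$ differ by a factor at most $e^t$. The Schwarz–Pick lemma bounds the hyperbolic speed of $s_j$ by $2/\delta(z)$. Integrating along the path proves (2). ∎

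**(5.6) Lemma.** *Let $z\in\Sigma$ have degree $d$ and lie in the disc of (5.5). Then $\ell_z=K(q\gamma'-p\gamma)$, where $p,q\in\mathcal O_K$ have all conjugates bounded by $(2d/\varepsilon)^C$.*

*Proof.* The algebra $K\times K$ is its own commutant on $H_1(B\times B',\mathbb Q)$. It therefore contains the centre of $\mathrm{End}(B\times B')\otimes\mathbb Q$. There are finitely many subalgebras of $K\times K$, and they can be listed. So the centre has a $\mathbb Q$-basis of elements $\xi\in\mathcal O_K\times\mathcal O_K$ with conjugates bounded by $C$.

Let $\psi$ be the isogeny of (5.4). The endomorphisms $\alpha=\psi\,\xi\,(n\psi^{-1})$ span the centre of $\mathrm{End}(A_z)\otimes\mathbb Q$. In particular, they are $K$-linear.

At least one of them is not a scalar in $K$. Indeed, the complex structure of $B\times B'$ lies in $(K\times K)\otimes\mathbb R$ and commutes with all endomorphisms, so it lies in the real span of the centre. If every $\alpha$ were in $K$, the complex structure of $A_z$ would be scalar on each eigenspace of $K$. This contradicts $J\ne\emptyset$.

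Fix such an $\alpha$. Its adjoint for the Hodge inner product is its Rosati transform, with which it commutes. Its operator norm is therefore the largest modulus of an eigenvalue, which is at most $Cn$. By (5.5)(2), the entries of its matrix in the basis $\gamma,\gamma'$ have conjugates bounded by $(2d/\varepsilon)^C$. They have a fixed common denominator, because $\alpha$ preserves integral homology.

Being central, $\alpha$ commutes with a projector onto $\ell_z$. It acts on this line by some $\lambda\in\mathcal O_K$ with conjugates bounded by $Cn$. Then $\ell_z$ is the kernel of the non-zero matrix $\alpha-\lambda$. A non-zero row of this matrix gives $p$ and $q$. ∎

### Counting conjugates

**(5.7) Lemma** (compare [Kim69]). *Consider $y^{(m)}+\sum_{i=1}^m w_iy^{(m-i)}=0$, with coefficients holomorphic near a closed disc of radius $\varrho$. If $\sum_i(2\varrho)^i\sup|w_i|<1$, then no non-zero solution has $m$ distinct zeros in the disc.*

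*Proof.* Suppose $y$ has $m$ such zeros, and put $M_i=\sup|y^{(i)}|$. For $i<m$, a divided difference of order $i$ vanishes. By the Hermite–Genocchi formula, an average of values of $y^{(i)}$ is then zero. Hence $M_i\le2\varrho M_{i+1}$. The equation gives $M_m\le M_m\sum_i(2\varrho)^i\sup|w_i|$. Thus $M_m=0$, and so $M_0=0$. ∎

**(5.8)** *Proof of Theorem (5.2).* Let $z\in Z$ have degree $d$. By (5.4), it suffices to bound $d$. The set $\mathcal Z$ of conjugates of $z$ over $k$ lies in $Z$ and has at least $d/[k:\mathbb Q]$ elements.

*Step 1: distance from fixed points.* Fix $t\in\overline{\mathbb Q}$ with minimal polynomial $Q_t\in\mathbb Z[X]$, and suppose $d>\deg Q_t$. We have
$$\sum_{z'\in\mathcal Z}\log^+|Q_t(z')|^{-1}\le d\,h(Q_t(z)),\qquad \sum_{z'\in\mathcal Z}\log^+|z'|\le d\,h(z).$$
Also $|Q_t(z')|\le C_t|z'-t|$ whenever $|z'-t|\le1$. By (5.4),
$$\sum_{z'\in\mathcal Z}\left(\log^+|z'-t|^{-1}+\log^+|z'|\right)\le C_t\,d\log2d, \tag{$**$}$$
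where $C_t$ is computable from the input and $t$.

Taking $t=0,1$, we find $C_1$ such that at least three quarters of $\mathcal Z$ satisfy $\varepsilon(z')\ge(2d)^{-C_1}$. For discs centred at these points, the upper bounds in (5.5) and (5.6) are at most $H=(2d)^{C_2}$, and the lower bound is at least $H^{-1}$.

*Step 2: an auxiliary equation.* Having fixed $C_2$, choose an integer $D\ge6(2g+4)C_2$ and put $m=(D+1)^2$. Let $(y_1,y_2)$ and $(u_1,u_2)$ be the period vectors of $\theta_1$ and $\theta_2$. By hypothesis, the $m$ functions
$$y_1^{\,i}y_2^{\,D-i}u_1^{\,i'}u_2^{\,D-i'},\qquad 0\le i,i'\le D,$$
are linearly independent. Call them $f_1,\dots,f_m$.

They form a basis of solutions of a monic operator $L$ of order $m$ over $\overline{\mathbb Q}(z)$. To compute $L$, differentiate $y^Du^D$ repeatedly, reduce using the second order equations of $y$ and $u$, and take the first linear dependence. The solutions have moderate growth, so $L$ is Fuchsian.

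Let $T$ consist of $0$, $1$ and the finite singularities of $L$, and let $\delta_T\le\delta$ be the distance to $T$. The coefficients of $L$ satisfy $|w_i|\le C\delta_T^{-i}$. From here on, constants may depend on $D$ and $T$.

*Step 3: a cluster of conjugates.* Put $r=d^{-1/3}$. By $(**)$, at least half of $\mathcal Z$ satisfy both $\varepsilon(z')\ge(2d)^{-C_1}$ and $\delta_T(z')\ge(2d)^{-C}$. These points lie in at most $C\log2d$ of the regions $2^v\le\delta_T<2^{v+1}$.

Each region is covered by at most $Cr^{-2}$ discs of diameter $r2^v$. This gives at most $Cd^{2/3}\log2d$ discs in total. Once $d$ exceeds a computable bound, one disc contains $m$ of our conjugates $z_1,\dots,z_m$. They satisfy
$$|z_l-z_1|\le r\,\delta_T(z_1).$$
Choose branches near $z_1$ as in (5.5), and put $\mathcal D=\det(f_i(z_l))$.

*Step 4: the determinant is non-zero.* Otherwise, a non-zero solution of $L$ vanishes at all the $z_l$. On the disc of radius $\varrho=r\delta_T(z_1)$ about $z_1$, with $r\le\frac14$, we have
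$$\sum_i(2\varrho)^i\sup|w_i|\le C\sum_{i=1}^m(4r)^i.$$
For $d$ beyond a computable bound this is less than $1$, contradicting (5.7).

*Step 5: a lower bound.* Let $\theta_1,\theta_2$ have characters $j,j'$, and take $p_l,q_l$ from (5.6). Both forms annihilate $\ell_{z_l}$, so
$$(y_1,y_2)(z_l)=\lambda_l\,(\sigma_jq_l,\sigma_jp_l),\qquad (u_1,u_2)(z_l)=\lambda'_l\,(\sigma_{j'}q_l,\sigma_{j'}p_l),$$
with $|\lambda_l|,|\lambda'_l|\ge H^{-2}$. Therefore $\mathcal D=\mathcal D_0\prod_l(\lambda_l\lambda'_l)^D$, where $\mathcal D_0\in\mathcal O_K$ is non-zero. Every conjugate of $\mathcal D_0$ is at most $m!\,H^{2Dm}$ in modulus. Since its norm is at least $1$,
$$|\mathcal D|\ge (m!)^{-g}H^{-(2g+2)Dm}.$$

*Step 6: an upper bound.* On the disc of radius $\delta(z_1)/2$ we have $|f_i|\le H^{2D}$. Expand the $f_i$ in the variable $2(z-z_1)/\delta(z_1)$, which has modulus at most $2r\le\frac12$ at each $z_l$. In the Cauchy–Binet expansion of $\mathcal D$, only $m$ distinct exponents contribute. Their sum is at least $m(m-1)/2$. Cauchy's estimates give
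$$|\mathcal D|\le (m!)^2\,2^m\,H^{2Dm}(2r)^{m(m-1)/2}.$$

Since $m-1=D(D+2)$, comparing the two bounds and taking $Dm$-th roots yields
$$d^{(D+2)/6}\le C\,(2d)^{(2g+4)C_2}.$$
By the choice of $D$, this implies $d^{1/3}\le C$. ∎

## 6. Classifying infinite exceptional sets

**(6.1)** It remains to decide when Theorem (5.2) applies, and to treat the cases where it does not.

**(6.2) Lemma.** *For $j,j'\in J$, the maps $s_j,s_{j'}$ are algebraically dependent if and only if $\Delta_j=\Delta_{j'}$. Moreover, $s_{-j}$ is a Möbius transform of $s_j$.*

*Proof.* Two non-constant maps are Möbius transforms of one another exactly when their Schwarzian derivatives agree. For a hypergeometric equation with exponent differences $\lambda,\mu,\nu$ at $0,1,\infty$, this derivative is
$$\frac{1-\lambda^2}{2z^2}+\frac{1-\mu^2}{2(1-z)^2}+\frac{1-\lambda^2-\mu^2+\nu^2}{2z(1-z)}.$$
It determines, and is determined by, $(|\lambda|,|\mu|,|\nu|)$. The forms $\eta_j$ and $\eta_{-j}$ have parameters $(a_j,b_j,c_j)$ and $(1-a_j,1-b_j,2-c_j)$. Both give the triple $\Delta_j$. Now apply (3.9). ∎

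**(6.3) Proposition.** *If the parameters are arithmetic, then $\Sigma$ accumulates at $0$.*

*Proof.* Fix $i\in J$. For every $j\in J$, the equality $\Delta_j=\Delta_i$ says that $c_j=c_i$ and that $\{a_j,b_j\}$ is $\{a_i,b_i\}$ or $\{c_i-a_i,c_i-b_i\}$. The two equations thus agree up to Euler's transformation. Hence $s_j=m_js_i$ for a constant $m_j\neq0$.

By (3.7), some monodromy element sends
$$\gamma\mapsto p\gamma+q\gamma',\qquad \gamma'\mapsto p'\gamma+q'\gamma',\qquad\text{with } pp'\neq0.$$
Continue the identities $s_j=m_js_i$ along the corresponding loop, and let $z\to0$. For $w=p'/p\in K^\times$, we obtain
$$\sigma_j(w)=m_j\sigma_i(w)\qquad\text{for all }j\in J.$$

The map $s_i$ is $z^{1-c_i}$ times a unit, with $1-c_i>0$. For each small rational $t\neq0$, some branch therefore takes the value $\sigma_i(tw)$ at a point $z_t\neq0$, and $z_t\to0$ as $t\to0$. On this branch, $s_j(z_t)=\sigma_j(tw)$ for all $j\in J$. So every $\eta_j$ with $j\in J$ annihilates $K(\gamma'-tw\gamma)$. By (4.6), $z_t\in\Sigma$. ∎

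**(6.4) Proposition.** *Suppose the parameters are arithmetic, and let $j\in J$. Then $s_\theta$ and $s_j$ are algebraically dependent if and only if $r_1=1$ and $\theta$ is proportional to $\eta_1$ in cohomology. In that case $\Sigma_\theta=\Sigma$ if $1\in J$, and $\Sigma_\theta=\emptyset$ if $-1\in J$.*

*Proof.* The "if" direction follows from (6.2). Conversely, suppose the maps are dependent. By (3.9), $s_\theta=M\circ s_j$ for a Möbius map $M$. Then $\rho_1=M\rho_jM^{-1}$ preserves a disc. If $1$ were definite, the image of $\rho_1$ would be relatively compact and would fix a point of this disc, contradicting (3.7). So $r_1=1$.

By (6.2) and arithmeticity, $s_\theta=M'\circ s_1$ for a Möbius map $M'$. Both maps transform by $\rho_1$, so $M'$ centralizes a Zariski dense subgroup and is the identity. The periods of $\theta$ and $\eta_1$ are therefore proportional, and so are their classes.

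Neither class vanishes anywhere on $S$. If $1\in J$, it follows that $\theta$ annihilates $\ell_z$ for every $z\in\Sigma$. If $-1\in J$, then $e_1=0$, so every pullback of $\omega_0$ has type $(0,1)$. The non-zero holomorphic class $\theta$ cannot be a multiple of such a pullback. ∎

**(6.5)** *Proof of the Main Theorem.* Step (2.4) is justified by (4.9), and step (2.5) by (3.6) and (4.5). In the remaining cases, $E(f)=\{0\}\cup(\Sigma_\theta\cap\Omega)$ by (4.7).

The two early answers in (2.7) are correct by (6.3) and (6.4). Otherwise, the chosen Schwarz maps are algebraically independent, by (6.2) or (6.4). Theorem (5.2) and Northcott's theorem then give a finite computable list containing $\Sigma_\theta\cap\Omega$. Step (2.9) selects exactly the exceptional points and computes their values. ∎

**(6.6)** *Proof of Theorem (1.6).* Take $\theta=\omega$. By the preceding proof, a transcendental $F$ has an infinite exceptional set exactly when the parameters are arithmetic, $1\in J$, and $\omega$ is proportional to $\eta_1$.

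If $0<a,b<c<1$, then $1\in J$ and $\omega=\eta_1$. Conversely, suppose $1\in J$ and $s_\omega=s_1$. Comparing exponents at $0$ gives $c=c_1<1$. Comparing Schwarzian derivatives gives
$$|a-b|+|c-a-b|=|a_1-b_1|+|c_1-a_1-b_1|<c .$$
This inequality is equivalent to $|c-2a|<c$ and $|c-2b|<c$, that is, to $0<a,b<c$. ∎

**(6.7)** *Proof of Theorem (1.7).* The first assertion is the statement $\beta\neq0$ in (4.5). The same proposition shows that $1,F(z),F'(z)$ are dependent exactly when $c\notin\mathbb Z$ and $z\in\Sigma$. Here we use that $\pi^*\omega_0$ is a $\overline{\mathbb Q}$-linear combination of $\omega$ and $\omega'$.

For non-arithmetic parameters with $c\notin\mathbb Z$, (6.2) and (5.2) place $\Sigma$ in a finite computable set. Apply (1.13) to the three integrals in (3.5) at each of its points in $\Omega$. ∎
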